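\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FAS}{\mathit{FAS}}
\newcommand{\FF}{\mathit{FF}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}

\title{The Falsification Adaptive Set with Endogenous Instruments}
\author{Claude}
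\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The generalized falsification adaptive set (\textit{FAS}) of \citet{AW} contains the treatment effect $\beta$ if one instrument is valid and relevant, provided that no instrument violates both exclusion and exogeneity. We remove this proviso and allow for any number of treatments. The \textit{FAS} for the joint relaxation of the two assumptions contains $\beta$ whenever knowledge of the signs of the violations would bound $\beta$, and it is the smallest set that does so. With one treatment it is the interval spanned by just-identified IV estimands. We determine exactly when the generalized \textit{FAS} remains adequate. Computing either set is NP-hard, but the generalized \textit{FAS} can be found by linear programming when first-stage signs are stable.
\end{abstract}

\noindent{\small\textbf{Keywords:} Instrumental variables, endogenous instruments, falsification adaptive set, partial identification}

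\section{Introduction}

An instrumental variable (IV) is valid if it has no direct effect on the outcome (exclusion) and is uncorrelated with the structural error (exogeneity). With more instruments than treatments the data can reject these assumptions, and the question is then what to report.

\citet[henceforth MP]{MP} propose the falsification adaptive set (\textit{FAS}), which collects the values of the treatment effect $\beta$ that are compatible with some minimal nonfalsified relaxation of the model. \citet[henceforth AW]{AW} show that this set depends on which of the two assumptions is relaxed for each instrument, and take the union over all choices. Their main result, Proposition 3, states that this generalized set, $\FAS_G$, contains $\beta$ if there is a valid and relevant instrument. It assumes a single treatment and rules out \emph{endogenous} instruments, which violate both assumptions. AW note in their Section 6.3 that the guarantee is lost if such an instrument is present. Yet a variable with a direct effect on the outcome need not be randomly assigned.

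We make three contributions. First, we derive the falsification frontier and the \textit{FAS} when both assumptions may be relaxed for the same instrument, for any number of treatments. We obtain nested sets $\FAS_0\subseteq\FAS_1\subseteq\cdots$, where $\FAS_d$ allows $d$ endogenous instruments and $\FAS_0=\FAS_G$. Each is connected, and its projection on any linear combination of the effects is an interval whose endpoints are just-identified IV estimands (Theorem \ref{thm:form}).

Second, we give the best possible coverage result. Consider an oracle who knows the sign of every violation. Either the oracle cannot bound $\beta$, or $\beta\in\FAS_d$, and no point can be removed from $\FAS_d$ without losing this property (Theorem \ref{thm:main}). AW's proposition is a special case. With one treatment, it is generically enough that the valid instruments outnumber the endogenous ones, and this count cannot be lowered.

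Third, we settle how far $\FAS_G$ itself can be relied on. It retains the guarantee in the presence of endogenous instruments if and only if no instrument is correlated with two others (Proposition \ref{prop:when}). If all violations have the same sign, a single valid instrument suffices if and only if the first-stage signs do not depend on the controls (Theorem \ref{thm:stable}). In that case linear programming replaces AW's enumeration of exponentially many estimands. In general, computing any of the sets is NP-hard (Proposition \ref{prop:hard}).

The closest work besides AW is the supplement to MP, which treats several endogenous regressors under exclusion violations, assuming all instruments to be relevant. Our frontier is of the same kind, with the direct effects in the role of further coefficients, but we need no relevance condition on individual instruments. \citet{DMP} derive falsification adaptive sets in a nonparametric model, maintaining that the instrument is either exogenous or excluded. \citet{Kang} and \citet{Mei} obtain point identification from majority or plurality rules, with invalidity measured by a single coefficient per instrument. Sign restrictions on invalid instruments are used by \citet{NR}. Our tools come from polyhedral theory and linear complementarity, and we credit them where they are used.

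Section \ref{sec:model} introduces the model. Section \ref{sec:fas} derives the sets and Section \ref{sec:alt} obtains them from a GMM criterion. Section \ref{sec:cover} contains the coverage result and Section \ref{sec:gen} returns to $\FAS_G$. Section \ref{sec:emp} applies the results to the roads and trade study of \citet{DMT}. Proofs are in the Appendix.

\section{Model and Assumptions}\label{sec:model}

Let $Y$ be a scalar outcome, $X$ a $p$-vector of treatments and $Z$ a $k$-vector of putative instruments, with exogenous covariates partialled out. The model is
\begin{equation}\label{eq:model}
Y=X'\beta+Z'\gamma+U,\qquad \cov(Z,U)=\alpha .
\end{equation}
Write $\Sigma=\var(Z)$, $Q=\cov(Z,X)$ and $q=\cov(Z,Y)$. The following is maintained throughout.

\begin{assumption}\label{ass:rank}
Sufficient variation and relevance: $\Sigma$ is invertible and the $k\times p$ matrix $Q$ has rank $p$.
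\end{assumption}

\begin{defi}
The instrument $Z_\ell$ is valid if $\gamma_\ell=\alpha_\ell=0$, a confounder if only $\gamma_\ell$ is nonzero, a collider if only $\alpha_\ell$ is nonzero, and endogenous if both are nonzero.
\end{defi}

Stack the violations as $\nu=(\gamma',\alpha')'\in\R^{2k}$ and let $M=[\Sigma\;\;I_k]$. Then $(\beta,\nu)$ belongs to
\[
\Theta=\{(b,v)\in\R^p\times\R^{2k}: Qb+Mv=q\}.
\]
Conversely, each $(b,v)\in\Theta$ with $v=(g',a')'$ satisfies \eqref{eq:model} with error $Y-X'b-Z'g$. So $\Theta$ is the set of observationally equivalent models.

The indices $\ell$ and $k+\ell$ refer to the two violations of $Z_\ell$, and we call them partners. For $T\subseteq\{1,\dots,2k\}$, let $M_T$ be the matrix of the corresponding columns of $M$, and let $\kappa(T)$ be the number of pairs of partners in $T$. For a vector, put $\kappa(v)=\kappa(\supp v)$, so that $\kappa(\nu)$ is the number of endogenous instruments. We write $u\preceq v$ if every nonzero $u_i$ satisfies $u_iv_i>0$. This relation is transitive and depends only on signs. Absolute values and inequalities between vectors are componentwise.

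A \emph{pattern} is a set $B$ that contains exactly one index from each pair. These are the $2^k$ patterns of AW. Let $\cC=B\cap\{1,\dots,k\}$. The matrix $M_B$ is nonsingular, because its determinant is $\pm\det\var(Z_\cC)$. Let $Z_{\ell|\cC}$ be the residual from the linear projection of $Z_\ell$ on $Z_\cC$. The rows $w_i'$, $i\in B$, of $M_B^{-1}$ are given by
\begin{equation}\label{eq:rows}
w_\ell'Z=\frac{Z_{\ell|\cC\setminus\{\ell\}}}{\var(Z_{\ell|\cC\setminus\{\ell\}})}\quad(\ell\in\cC),
\qquad w_{k+\ell}'Z=Z_{\ell|\cC}\quad(\ell\notin\cC).
\end{equation}
To verify this, note that $w'M_j=\cov(w'Z,Z_j)$ and that $w'M_{k+j}$ is the $j$-th entry of $w$. The variables $Z_{\ell|\cC}$ are AW's transformed instruments.

\section{The \textit{FAS} Under Joint Violations}\label{sec:fas}

\subsection{The Falsification Frontier}

We relax the baseline model $\nu=0$ to $|\nu|\le\omega$, with a separate bound for each of the $2k$ violations. The identified set for $\beta$ is then
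\[
\cB(\omega)=\{b:(b,v)\in\Theta\text{ for some }v\text{ with }|v|\le\omega\}.
\]
As in MP, the falsification frontier $\FF$ consists of the componentwise minimal $\omega\ge0$ for which $\cB(\omega)$ is nonempty.

\begin{defi}
For $d=0,\dots,k$, the falsification adaptive set with at most $d$ endogenous instruments is
\[
\FAS_d=\bigcup_{\omega\in\FF:\ \kappa(\omega)\le d}\cB(\omega).
\]
\end{defi}

The set $\FAS_k$ places no restriction on the violations. At the other extreme, a bound with $\kappa(\omega)=0$ is supported in a pattern $B$, and so is every smaller bound. For such a bound $\cB(\omega)=\{b:|M_B^{-1}(q-Qb)|\le\omega_B\}$. When $p=1$, \eqref{eq:rows} shows that this is AW's pattern-specific identified set up to a rescaling of the bounds. Hence $\FAS_0=\FAS_G$.

If $Qt=Mu$ and $u\preceq v$, then moving from $(b,v)$ to $(b+\epsilon t,v-\epsilon u)$ stays in $\Theta$ and, for small $\epsilon>0$, increases no violation in absolute value. We call $(b,v)\in\Theta$ \emph{minimal} if the only such direction is $(t,u)=(0,0)$.

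\begin{prop}\label{prop:ff}
$\FF=\{|v|:(b,v)\text{ is minimal}\}$, and $\cB(|v|)=\{b\}$ for each minimal $(b,v)$. Hence $\FAS_d=\{b:(b,v)\text{ is minimal for some }v\text{ with }\kappa(v)\le d\}$.
\end{prop}

\subsection{Just-Identified Specifications}

A \emph{just-identified specification} is a set $S$ of $k-p$ indices such that $[Q\;\;M_S]$ is nonsingular. It determines a unique $(\beta_S,v_S)\in\Theta$ with $\supp v_S\subseteq S$. Let $\cC_S=\{\ell\le k:\ell\in S\}$ and $\cA_S=\{\ell\le k:k+\ell\in S\}$. Then $\beta_S$ is the coefficient on $X$ in the IV regression of $Y$ on $X$ and $Z_{\cC_S}$ that uses the $Z_\ell$ with $\ell\notin\cA_S$ as instruments. The $\kappa(S)$ variables in $\cC_S\cap\cA_S$ are controls that are themselves instrumented.

Let $\cJ_d$ be the collection of just-identified specifications with $\kappa(S)\le d$. For $p=1$, $\cJ_0$ corresponds to the relevant ones among AW's $k2^{k-1}$ transformed instruments.

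\begin{thm}\label{thm:form}
For each $d$, the following hold.
\begin{enumerate}
\item[(i)] $\FAS_d$ contains $\beta_S$ for every $S\in\cJ_d$. It is the union of the polytopes
\[
\conv\{\beta_S:S\in\cJ_d,\ v_S\preceq v\}
\]
over all minimal $(b,v)$ with $\kappa(v)\le d$.
\item[(ii)] $\FAS_d$ is compact and connected.
\item[(iii)] For every $\lambda\in\R^p$,
\[
\{\lambda'b:b\in\FAS_d\}=\Big[\min_{S\in\cJ_d}\lambda'\beta_S,\ \max_{S\in\cJ_d}\lambda'\beta_S\Big].
\]
In particular, $\FAS_d=[\min_{S\in\cJ_d}\beta_S,\max_{S\in\cJ_d}\beta_S]$ when $p=1$.
\end{enumerate}
\end{thm}

The delicate part is connectedness for $d=0$, where the proof uses the symmetry of $\Sigma$. AW (Appendix A.4) obtain an interval when all transformed instruments are relevant, and suggest that $\FAS_G$ may otherwise consist of disjoint intervals. Theorem \ref{thm:form} shows that this never happens in the population.

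It follows that $\FAS_G$ always contains the 2SLS estimand. Indeed, the instruments $Z_1,Z_{2|1},Z_{3|12},\dots$ are uncorrelated and span the same space as $Z$, so 2SLS is a convex combination of the estimands of the relevant ones among them.

\section{Alternative Derivation}\label{sec:alt}

The same sets arise from a GMM criterion. For $T\subseteq\{1,\dots,2k\}$, let $\FAS(T)$ be the set of $b$ such that $(b,v)$ is minimal for some $v$ supported in $T$. Suppose that $T$ contains a pattern. For a diagonal matrix $D$ with positive diagonal entries, define
\[
b_T(D)=\arg\min_b\,(q-Qb)'(M_TDM_T')^{-1}(q-Qb).
\]
Here $M_TDM_T'$ would be the variance of $M\nu$ if the violations in $T$ were uncorrelated random variables with variances $D$ and the others were zero, in the spirit of \citet{CHR}.

\begin{prop}\label{prop:gmm}
If $T$ contains a pattern, then $\FAS(T)$ is the closure of the set of all $b_T(D)$, and it is compact and connected. In particular, $\FAS_k$ is the closure of the set of GMM estimands with weight matrix $(\Sigma D_1\Sigma+D_2)^{-1}$, where $D_1$ and $D_2$ are diagonal and positive definite.
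\end{prop}

This is a version for our model of the known geometry of weighted least squares solutions, see \citet{BT} and \citet{HN}. We include a short proof, as the result is needed for Theorem \ref{thm:form}.

\section{Coverage with Endogenous Instruments}\label{sec:cover}

\subsection{The Main Result}

One might hope that a single valid instrument yields some bound on $\beta$ whatever the other instruments do. This is false. Suppose that $\Sigma_{\ell j}\ne0$ for some $\ell\neq j$, and take any $b$. Let $g$ have the single possibly nonzero entry $g_j=(q-Qb)_\ell/\Sigma_{\ell j}$, and let $a=q-Qb-\Sigma g$. In this observationally equivalent model the effect is $b$, $Z_\ell$ is valid, and only $Z_j$ can be endogenous.

The appropriate condition is that the covariance of the instruments with the treatments cannot be mimicked by violations that have the true signs.

\begin{assumption}\label{ass:sign}
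Informative signs: If $Qt=Mu$ and $u\preceq\nu$, then $t=0$.
\end{assumption}

The assumption does not involve the sizes of the violations, and the researcher need not know their signs. It does not require any instrument to be valid, nor the true model to lie on the frontier.

\begin{thm}\label{thm:main}
Suppose that at most $d$ instruments are endogenous.
\begin{enumerate}
\item[(i)] If Assumption \ref{ass:sign} holds, then $\beta\in\FAS_d$.
\item[(ii)] If Assumption \ref{ass:sign} fails, then the identified set for $\beta$ is unbounded even when the sign of every $\gamma_\ell$ and $\alpha_\ell$, including whether it is zero, is known.
\item[(iii)] Every $b\in\FAS_d$ is the treatment effect in an observationally equivalent model that has at most $d$ endogenous instruments and satisfies Assumption \ref{ass:sign}.
\end{enumerate}
\end{thm}

Taking $d=k$ removes all restrictions on the types of violation. By (i) and (iii), $\FAS_d$ is the sharp identified set under Assumption \ref{ass:sign} and $\kappa(\nu)\le d$, so no smaller set has guarantee (i).

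Part (ii) shows that the assumption cannot be weakened. Consider any restriction on $\nu$ that depends only on its signs and allows at most $d$ endogenous instruments. Examples are a list of valid instruments, a majority rule, or assumptions on the directions of the direct effects. If the resulting identified set is bounded, then each model in it satisfies Assumption \ref{ass:sign} by (ii), and so the set lies in $\FAS_d$ by (i). Thus $\FAS_d$ is the largest bounded identified set that can be obtained without assumptions on the sizes of the violations.

\subsection{Valid Instruments}

Let $\cV_0$, $\cC_0$ and $\cD_0$ index the valid instruments, the confounders and the endogenous instruments. Let $\tilde Z$ be the vector of the $Z_{\ell|\cC_0}$, $\ell\in\cV_0$. The natural relevance condition is
\begin{equation}\label{eq:rank}
\rank\big[\cov(\tilde Z,X)\;\;\cov(\tilde Z,Z_{\cD_0})\big]=p+\rank\cov(\tilde Z,Z_{\cD_0}).
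\end{equation}

\begin{cor}\label{cor:valid}
Suppose that $|\cD_0|\le d$.
\begin{enumerate}
\item[(i)] If \eqref{eq:rank} holds, then so does Assumption \ref{ass:sign}, and $\beta=\beta_S\in\FAS_d$ for some $S\in\cJ_d$.
\item[(ii)] If \eqref{eq:rank} fails, then the identified set for $\beta$ is unbounded even when it is known which violations are zero.
\item[(iii)] For $(\Sigma,Q)$ outside a set of Lebesgue measure zero, \eqref{eq:rank} holds if and only if $|\cV_0|\ge|\cD_0|+p$.
\end{enumerate}
\end{cor}

For $p=1$ and $\cD_0=\emptyset$, condition \eqref{eq:rank} says that some valid instrument is relevant after controlling for the confounders. Part (i) then gives Proposition 3 of AW.

\begin{example}\label{ex}
Let $p=1$, $k=3$, $Q=(5,6,7)'$ and $\Sigma=I_3+\iota\iota'$, where $\iota$ is a vector of ones. Take $\gamma=(0,0,s)'$ and $\alpha=(0,0,-s)'$ with $s>0$. Then $Z_1$ and $Z_2$ are valid, $Z_3$ is endogenous, and $q=Q\beta+s\iota$. The transformed instrument $Z_{\ell|\cC}$ is proportional to $(1+|\cC|)Z_\ell-\sum_{j\in\cC}Z_j$, so its estimand is
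\[
\beta+\frac{s}{(1+|\cC|)Q_\ell-\sum_{j\in\cC}Q_j}.
\]
The twelve denominators range from $2$ to $10$. The three specifications with an endogenous control reduce to the instruments $Z_\ell-Z_j$, and each gives $\beta$. Therefore
\[
\FAS_G=\left[\beta+\tfrac{s}{10},\ \beta+\tfrac s2\right],\qquad \FAS_1=\left[\beta,\ \beta+\tfrac s2\right].
\]
Although most instruments are valid, $\FAS_G$ misses $\beta$ by an arbitrarily large amount.

Now change $\alpha$ so that $\alpha_1>0>\alpha_2$, leaving no valid instrument. If $Qt=Mu$ with $u=(g',a')'\preceq\nu$, then $5t=g_3+a_1\ge0$ and $t=a_2-a_1\le0$. So Assumption \ref{ass:sign} holds, and still $\beta\in\FAS_1$.
\end{example}

\section{The Generalized \textit{FAS} Revisited}\label{sec:gen}

In this section $p=1$, as in AW.

\subsection{When the Generalized \textit{FAS} Suffices}

The failure in Example \ref{ex} is possible for all but the simplest correlation structures.

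\begin{prop}\label{prop:when}
Fix $\Sigma$.
\begin{enumerate}
\item[(i)] If no instrument is correlated with two others, then $\FAS_d=\FAS_G$ for all $d$, $Q$ and $q$.
\item[(ii)] Otherwise there are a vector $Q$ and models with one endogenous and at least two valid instruments in which \eqref{eq:rank} holds and the distance from $\beta$ to $\FAS_G$ is arbitrarily large.
\end{enumerate}
\end{prop}

In particular, AW's exclusion of endogenous instruments is unnecessary when $k=2$, provided that relevance is understood as in \eqref{eq:rank}.

\subsection{A Single Valid Instrument}

There is an important case in which one valid instrument is enough, however many of the others are endogenous. Change the signs of the instruments, if necessary, so that $Q\ge0$. We say that the violations are \emph{one-sided} if, after this normalization, $\nu\ge0$ or $\nu\le0$.

\begin{assumption}\label{ass:stable}
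Sign stability: $\cov(Z_{\ell|\cC},X)>0$ for all $\ell$ and all $\cC\subseteq\{1,\dots,k\}\setminus\{\ell\}$.
\end{assumption}

This assumption concerns observables only. In linear complementarity it says that $Q$ is an ``$n$-step vector'' for $\Sigma$. Lemma \ref{lem:cube} in the Appendix, on which the next result rests, belongs to the theory of such vectors developed by \citet{PC} and \citet{ML}.

\begin{thm}\label{thm:stable}
Fix $\Sigma$ and $Q\ge0$. Then $\beta\in\FAS_G$ in every model with a valid instrument and one-sided violations if and only if Assumption \ref{ass:stable} holds. In that case the endpoints of $\FAS_G$ are
\begin{align*}
\underline b&=\min_{\ell}\ \inf\{b:(b,v)\in\Theta,\ v\ge0,\ v_\ell=v_{k+\ell}=0\},\\
\overline b&=\max_{\ell}\ \sup\{b:(b,v)\in\Theta,\ v\le0,\ v_\ell=v_{k+\ell}=0\}.
\end{align*}
Moreover, Assumption \ref{ass:stable} holds if and only if, for every $\ell$, the system $Mv=Q$, $v\ge0$, $v_\ell=v_{k+\ell}=0$ has no solution.
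\end{thm}

Thus $k$ linear programs check sign stability and $2k$ more deliver $\FAS_G$. Example \ref{ex} is sign stable, which shows that one-sidedness cannot be dropped.

\subsection{Computation}

Without sign stability there is no such shortcut, unless $\mathrm{P}=\mathrm{NP}$.

\begin{prop}\label{prop:hard}
Let $d$ be any fixed nonnegative integer, or let $d=k$. Given rational $\Sigma$, $Q$, $q$ and $b$, it is NP-complete to decide whether $b\in\FAS_d$. It is NP-hard to approximate the length of $\FAS_d$ within a factor $2^k$. Both statements hold even if the instruments are equicorrelated and the data are generated by a model with a single invalid instrument.
\end{prop}

The reduction hides one nearly irrelevant transformed instrument among exponentially many. For the small $k$ of most applications, direct enumeration poses no difficulty, see Appendix \ref{app:est}.

\section{Empirical Example}\label{sec:emp}

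AW's Table 1 reports twelve just-identified estimates of the effect of highways on exports in the data of \citet{DMT}. The instruments are planned highways ($Z_1$), railroads ($Z_2$) and exploration routes ($Z_3$). With $k=3$, allowing for endogenous instruments adds three specifications, and these can be recovered from the published estimates.

Scale the instruments so that $Q=\iota$, and let $\beta_{\ell}$ and $\beta_{\ell|j}$ be the estimands for $Z_\ell$ and $Z_{\ell|j}$. Then $q_\ell=\beta_\ell$ and
\begin{equation}\label{eq:recover}
\frac{\Sigma_{\ell j}}{\Sigma_{jj}}=\frac{\beta_{\ell|j}-\beta_\ell}{\beta_{\ell|j}-\beta_j}.
\end{equation}
The same identity holds in the sample. We use the reported values $0.55$, $1.09$ and $0.13$ for $Z_1$, $Z_2$ and $Z_3$, and $3.74$, $-0.61$, $0.22$, $-0.02$ and $1.18$ for $Z_{2|1}$, $Z_{3|1}$, $Z_{1|2}$, $Z_{3|2}$ and $Z_{2|3}$. They give
\[
\widehat\Sigma\ \propto\ \begin{pmatrix}1&0.83&0.64\\0.83&2.19&0.30\\0.64&0.30&3.45\end{pmatrix}.
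\]
As a check, the implied estimates for $Z_{1|23}$, $Z_{2|13}$ and $Z_{3|12}$ are $0.29$, $3.13$ and $-0.31$, against the reported $0.28$, $3.16$ and $-0.32$.\footnote{The reported $0.40$ for $Z_{1|3}$ appears to be a misprint. By \eqref{eq:recover} it would make $\widehat\Sigma_{13}$ negative, whereas the estimate for $Z_{3|1}$ makes it positive. The other entries imply a value of about $0.65$. This does not affect the estimate of $\FAS_G$.}

If $Z_j$ is an endogenous control and $Z_\ell$ and $Z_h$ are the instruments, the estimand is $(\Sigma_{hj}\beta_\ell-\Sigma_{\ell j}\beta_h)/(\Sigma_{hj}-\Sigma_{\ell j})$. Table \ref{tab} gives the results. They come from rounded inputs, so the first is accurate only to a few tenths, and we have no standard errors or first-stage tests for them.

\begin{table}[ht]
\centering
\caption{Specifications with an endogenous instrument}\label{tab}
\begin{tabular}{lccc}
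\toprule
Endogenous control & $Z_1$ & $Z_2$ & $Z_3$\\
Instruments & $Z_2,Z_3$ & $Z_1,Z_3$ & $Z_1,Z_2$\\
\midrule
Estimate & $-3.0$ & $-0.1$ & $1.6$\\
\bottomrule
\end{tabular}
\end{table}

Treating all specifications as relevant, AW's estimate of $\FAS_G$ is $[-0.61,3.74]$. Allowing for endogenous instruments widens it to about $[-3.0,3.74]$, entirely because the highway plan may be endogenous. The recovered moments satisfy Assumption \ref{ass:stable}. If this also holds in the population, then by Theorem \ref{thm:stable} a researcher who believes that one instrument is valid and that the violations are one-sided can keep the narrower set.

\section{Conclusions}

We have derived the falsification adaptive set when an instrument may violate exclusion and exogeneity at once. It contains the treatment effect in every case in which the signs of the violations would bound it, and it is the smallest set that does so. With one treatment, reporting it only requires adding the specifications with instrumented controls to those of AW. Our results concern identification. Inference that is uniformly valid when some specifications are weakly identified is a separate problem, which we have not addressed.

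\appendix
\section{Appendix}

We use the following standard facts, see \citet{Sch}. A nonempty polyhedron that contains no line has a vertex, and any two of its vertices are joined by a path of edges. It is bounded if it has no nonzero recession direction, and it is then the convex hull of its vertices. Stiemke's lemma states that if a subspace contains no nonzero nonnegative vector, then its orthogonal complement contains a strictly positive vector.

We write $\bar\imath$ for the partner of $i$, and $e_\ell$ for the $\ell$-th unit vector. For a pattern $B$ and $i\in B$, let $B^i$ be the pattern in which $i$ is replaced by $\bar\imath$. From \eqref{eq:rows},
\begin{equation}\label{eq:pivot}
w_i'M_{\bar\imath}>0\qquad(i\in B),
\end{equation}
since this number is the variance of a transformed instrument or its reciprocal.

\subsection{Proof of Proposition \ref{prop:ff}}

Let $(b,v)$ be minimal, and let $(\tilde b,\tilde v)\in\Theta$ satisfy $|\tilde v|\le|v|$. Then $u=v-\tilde v\preceq v$ and $Q(\tilde b-b)=Mu$, so $(\tilde b,\tilde v)=(b,v)$. Hence $|v|\in\FF$ and $\cB(|v|)=\{b\}$.

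Conversely, let $\omega\in\FF$ and take $(b,v)\in\Theta$ with $|v|\le\omega$. As $\cB(|v|)$ is nonempty, $|v|=\omega$. Suppose that $Qt=Mu$ with $u\preceq v$ and $(t,u)\ne0$. Then $u\ne0$, because $Q$ has rank $p$. For small $\epsilon>0$ the point $(b+\epsilon t,v-\epsilon u)\in\Theta$ satisfies $|v-\epsilon u|\le\omega$, strictly in some component. This contradicts $\omega\in\FF$, so $(b,v)$ is minimal. \qed

\subsection{A Lemma on Minimal Points}

For $(b,v)\in\Theta$, define the polyhedron $P(v)=\{(\tilde b,\tilde v)\in\Theta:\tilde v\preceq v\}$.

\begin{lem}\label{lem:min}
\begin{enumerate}
\item[(i)] For every just-identified $S$, the point $(\beta_S,v_S)$ is minimal.
\item[(ii)] For every $(b,v)\in\Theta$ there is a minimal $(b^0,v^0)$ with $v^0\preceq v$ and $v-v^0\preceq v$.
\item[(iii)] If $(b,v)$ is minimal and $\kappa(v)\le d$, then every point of $P(v)$ is minimal, and $P(v)$ is the convex hull of the points $(\beta_S,v_S)$ with $S\in\cJ_d$ and $v_S\preceq v$.
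\end{enumerate}
\end{lem}

\begin{proof}
(i) If $u\preceq v_S$, then $u$ is supported in $S$. As $[Q\;\;M_S]$ is nonsingular, $Qt=Mu$ forces $(t,u)=0$.

(ii) The set of $(\tilde b,\tilde v)\in P(v)$ with $|\tilde v|\le|v|$ is nonempty, and it is compact because $Q$ has rank $p$. Let $(b^0,v^0)$ minimize $\sum_i|\tilde v_i|$ over it. If this point were not minimal, the perturbation in the previous proof would stay in the set and lower the sum. Finally, $|v^0|\le|v|$ gives $v-v^0\preceq v$.

(iii) The first claim follows from the transitivity of $\preceq$. The recession directions of $P(v)$ are the $(-t,u)$ with $Qt=Mu$ and $u\preceq v$, so $P(v)$ is bounded. Let $(\tilde b,\tilde v)$ be a vertex and $T=\supp\tilde v$. The columns of $[Q\;\;M_T]$ are independent, since otherwise the vertex could be moved in two opposite directions within $P(v)$. Let $T^+$ be $T$ together with one index from each pair that $T$ misses. Then $\kappa(T^+)=\kappa(T)\le d$, and $M_{T^+}$ has rank $k$ because $T^+$ contains a pattern. So $T$ extends within $T^+$ to some $S\in\cJ_d$, and $(\tilde b,\tilde v)=(\beta_S,v_S)$. Conversely, each $(\beta_S,v_S)$ with $v_S\preceq v$ lies in $P(v)$.
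\end{proof}

\subsection{Proof of Proposition \ref{prop:gmm}}

There are finitely many sign vectors, so by Lemma \ref{lem:min}(iii) the set $\FAS(T)$ is a finite union of polytopes, and hence compact.

Let $\Theta_T$ be the set of points of $\Theta$ with $\supp v\subseteq T$, and consider minimizing $f_D(v)=\sum_{i\in T}v_i^2/D_{ii}$ over $\Theta_T$. For fixed $b$ the minimum is $(q-Qb)'(M_TDM_T')^{-1}(q-Qb)$, so the minimizer has $b=b_T(D)$. The minimizer is minimal, as otherwise the perturbation in the proof of Proposition \ref{prop:ff} would lower $f_D$. Thus $b_T(D)\in\FAS(T)$.

Conversely, let $(b,v)$ be minimal with support $R\subseteq T$. Let $L$ be the space of $u\in\R^R$ for which $M_Ru$ lies in the column space of $Q$. It contains no nonzero $u$ with $u_iv_i\ge0$ for all $i\in R$. By Stiemke's lemma, applied after changing signs, there is $z\perp L$ with $z_iv_i>0$ for all $i\in R$. Set $D_{ii}=v_i/z_i$ for $i\in R$. Any point of $\Theta_R$ has violation $v+u$ with $u\in L$, and
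\[
\sum_{i\in R}\frac{(v_i+u_i)^2}{D_{ii}}=\sum_{i\in R}\frac{v_i^2}{D_{ii}}+\sum_{i\in R}\frac{u_i^2}{D_{ii}}.
\]
So $(b,v)$ is the unique minimizer of this sum over $\Theta_R$.

Now set $D_{ii}=\epsilon$ for $i\in T\setminus R$, and let $(b_\epsilon,v_\epsilon)$ minimize $f_D$ over $\Theta_T$. We have $f_D(v_\epsilon)\le f_D(v)$, and the right side does not depend on $\epsilon$. As $\epsilon\to0$, the points $(b_\epsilon,v_\epsilon)$ therefore stay bounded, and each limit point lies in $\Theta_R$ and minimizes the sum above. Hence $b_\epsilon\to b$.

So $\FAS(T)$ is the closure of the image of a connected set under the continuous map $b_T$, and it is connected. For the last statement take $T=\{1,\dots,2k\}$. \qed

\subsection{Proof of Theorem \ref{thm:form}}

Part (i) and compactness follow from Proposition \ref{prop:ff} and Lemma \ref{lem:min}. Part (iii) follows from (i) and (ii). It remains to prove connectedness.

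The set $\FAS_d$ is the union of the sets $\FAS(T)$ over all $T$ that contain a pattern and satisfy $\kappa(T)\le d$. Each of these is connected by Proposition \ref{prop:gmm}, and contains the nonempty set $\FAS(B)$ for some pattern $B$. It therefore suffices to show that $\FAS_0=\bigcup_B\FAS(B)$ is connected. Any two patterns are joined by single replacements, so it is enough to show that $\FAS(B)$ and $\FAS(B^i)$ lie in the same component of $\FAS_0$. We use repeatedly that $\beta_S\in\FAS(B)$ whenever $S\subseteq B$ is just-identified.

Let $w_h'$, $h\in B$, be the rows of $M_B^{-1}$. The columns of $M_{B\setminus\{i\}}$ span the hyperplane $w_i^\perp$. If $w_i'Q\ne0$, then $[Q\;\;M_{B\setminus\{i\}}]$ has rank $k$, so there is a just-identified $S\subseteq B\setminus\{i\}$. Then $\beta_S$ lies in both $\FAS(B)$ and $\FAS(B^i)$, and we are done.

Suppose now that $w_i'Q=0$. Choose a just-identified $S\subseteq B$. It must contain $i$. Put $F=S\setminus\{i\}$. The $k-1$ columns of $[Q\;\;M_F]$ span $w_i^\perp$, so $F\cup\{h\}$ is just-identified whenever $w_i'M_h\ne0$. By \eqref{eq:pivot}, $S_1=F\cup\{\bar\imath\}\subseteq B^i$ is just-identified. There are two cases.

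\emph{Case 1: $w_i'M_{\bar\jmath}\ne0$ for some $j\in B\setminus S$.} Then $S_2=F\cup\{\bar\jmath\}$ is just-identified, and
\[
S\subseteq B\cap B^j,\qquad S_2\subseteq B^j\cap(B^j)^i,\qquad S_1\subseteq(B^j)^i\cap B^i .
\]
So consecutive members of the sequence $\FAS(B)$, $\FAS(B^j)$, $\FAS((B^j)^i)$, $\FAS(B^i)$ intersect.

\emph{Case 2: $w_i'M_{\bar\jmath}=0$ for all $j\in B\setminus S$.} Fix such a $j$. As $\Sigma$ is symmetric,
\[
0=w_i'\Sigma w_j-w_j'\Sigma w_i=\sum_{\ell=1}^k\big[(w_i'M_\ell)(w_j'M_{k+\ell})-(w_i'M_{k+\ell})(w_j'M_\ell)\big].
\]
For $h\in B$, $w_i'M_h$ is one if $h=i$ and zero otherwise, and likewise for $w_j$. The sum therefore reduces to $\pm w_j'M_{\bar\imath}\pm w_i'M_{\bar\jmath}$. (This is the familiar symmetry of principal pivots, see \citealp{CPS}.) Hence $w_j'M_{\bar\imath}=0$ for all $j\in B\setminus S$, and
\[
M_{\bar\imath}=\sum_{h\in B}(w_h'M_{\bar\imath})M_h
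\]
lies in the column space of $M_S$. It follows that $q-Q\beta_{S_1}$ lies in that space, so $\beta_{S_1}=\beta_S$. Thus $\FAS(B)$ and $\FAS(B^i)$ intersect. \qed

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:valid}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Apply Lemma \ref{lem:min}(ii) to $(\beta,\nu)$. We have $Q(b^0-\beta)=M(\nu-v^0)$ and $\nu-v^0\preceq\nu$, so $b^0=\beta$ by Assumption \ref{ass:sign}. Since $(b^0,v^0)$ is minimal and $\kappa(v^0)\le\kappa(\nu)\le d$, Proposition \ref{prop:ff} gives $\beta\in\FAS_d$.

(ii) Let $Qt=Mu$ with $u\preceq\nu$ and $t\ne0$. For every $s\ge0$, the point $(\beta-st,\nu+su)$ lies in $\Theta$, and $\nu+su$ has the same signs as $\nu$.

(iii) By Proposition \ref{prop:ff} there is a minimal $(b,v)$ with $\kappa(v)\le d$. Minimality implies Assumption \ref{ass:sign} with $v$ in place of $\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:valid}]
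Let $T=\supp\nu$. With $u=(g',a')'$, the equation $Qt=Mu$ says that $a=\cov(Z,X't-Z'g)$. For given $t$, it has a solution supported in $T$ if and only if some $g$ supported in $\cC_0\cup\cD_0$ makes $X't-Z'g$ uncorrelated with $Z_{\cV_0}$ and $Z_{\cC_0}$. After partialling out $Z_{\cC_0}$, this means that $\cov(\tilde Z,X)t$ lies in the column space of $\cov(\tilde Z,Z_{\cD_0})$. So \eqref{eq:rank} is equivalent to
\begin{equation}\label{eq:oracle}
Qt=Mu\ \text{ and }\ \supp u\subseteq T\quad\Longrightarrow\quad t=0 .
\end{equation}

(i) Condition \eqref{eq:oracle} implies Assumption \ref{ass:sign}. By Lemma \ref{lem:min}(ii) and (iii) there is $S\in\cJ_d$ with $v_S\preceq\nu$. Then $Q(\beta_S-\beta)=M(\nu-v_S)$, and \eqref{eq:oracle} gives $\beta_S=\beta$.

(ii) Take $(t,u)$ violating \eqref{eq:oracle}. Then $(\beta-st,\nu+su)\in\Theta$, and $\nu+su$ has support $T$ for all but finitely many $s$.

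(iii) Each $k\times k$ minor of $[Q\;\;\Sigma\;\;I_k]$ is, up to sign, either $1$ or a minor of $[Q\;\;\Sigma]$. The latter is a nonzero polynomial in the entries of $Q$ and of the symmetric matrix $\Sigma$. To see this, put ones on the diagonal entries of $\Sigma$ that occur in the submatrix, match the remaining rows and columns by further ones, and set its other entries to zero. This respects symmetry, as the mirror images of the matched entries lie outside the submatrix, and it gives a permutation matrix.

So, outside a null set, any $k$ columns of $[Q\;\;M]$ are independent. Now $|T|=k-|\cV_0|+|\cD_0|$. If $|T|\le k-p$, the columns of $[Q\;\;M_T]$ are independent and \eqref{eq:oracle} holds. If $|T|>k-p$, the columns of $Q$ and $k-p+1$ columns of $M_T$ satisfy a linear relation. It has $t\ne0$, because those columns of $M_T$ are independent. Hence \eqref{eq:oracle} fails.
\end{proof}

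\subsection{Proof of Proposition \ref{prop:when}}

For $p=1$ and a just-identified $S$, there is a vector $w\ne0$ orthogonal to the columns of $M_S$. It is unique up to scale, and $\beta_S=w'q/w'Q$.

(i) After reordering, $\Sigma$ is block diagonal with blocks of size one or two, and each column of $M$ is supported in one block. The restriction of $w$ to any block is again orthogonal to $M_S$, so by uniqueness $w$ is supported in a single block. If the block is $\{\ell\}$, then $w'Z$ is a multiple of $Z_\ell$. If it is $\{\ell,j\}$, uniqueness forces $S$ to contain one of the four indices of that block, and $w'Z$ is a multiple of $Z_\ell$, $Z_j$, $Z_{\ell|j}$ or $Z_{j|\ell}$. So every $\beta_S$ is the estimand of a relevant transformed instrument, and Theorem \ref{thm:form} gives the result.

(ii) We may rescale the instruments to have unit variance. Take three instruments among which at least two correlations are nonzero. Label them $j,\ell,h$ so that $|\Sigma_{\ell h}|$ is the smallest of the three absolute correlations. Then $\Sigma_{j\ell}$ and $\Sigma_{jh}$ are nonzero. Let
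\[
S=\{j\}\cup\{k+n:n\ne\ell,h\},\qquad w=\Sigma_{jh}e_\ell-\Sigma_{j\ell}e_h .
\]
The $k-1$ columns of $M_S$ are independent and span $w^\perp$. Both
\[
(\Sigma w)_\ell=\Sigma_{jh}-\Sigma_{j\ell}\Sigma_{\ell h}\quad\text{and}\quad(\Sigma w)_h=\Sigma_{jh}\Sigma_{\ell h}-\Sigma_{j\ell}
\]
are nonzero, because correlations are below one in absolute value and $|\Sigma_{\ell h}|$ is the smallest. So there are two coordinates in which both $w$ and $\Sigma w$ are nonzero. For the coefficient vector $\tilde w$ of a transformed instrument there is only one such coordinate. Hence $w$ is proportional to none of the finitely many $\tilde w$, and there is $r\in w^\perp$ with $\tilde w'r\ne0$ for all of them.

Put $Q=r+\epsilon w$, with $\epsilon>0$ so small that $\tilde w'r/\tilde w'Q>0$ for every $\tilde w$. As $w'Q\ne0$, $S$ is just-identified. For $s>0$, let $\nu$ be supported in $S$ with $M\nu=sr$. Then $Z_\ell$ and $Z_h$ are valid, only $Z_j$ can be endogenous, and \eqref{eq:oracle} holds. The estimands of the transformed instruments are $\beta+s\,\tilde w'r/\tilde w'Q$. So the distance from $\beta$ to $\FAS_G$ is positive and proportional to $s$. By Corollary \ref{cor:valid}(i) with $d=0$, $Z_j$ must be endogenous. \qed

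\subsection{Proof of Theorem \ref{thm:stable}}

\begin{lem}\label{lem:cube}
For $r\in\R^k$, let $P_r=\{v\ge0:Mv=r\}$. The following are equivalent.
\begin{enumerate}
\item[(a)] $M_B^{-1}r$ is strictly positive for every pattern $B$.
\item[(b)] $P_r$ is nonempty, and no $v\in P_r$ has $v_\ell=v_{k+\ell}=0$ for any $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v^B$ be the solution of $Mv=r$ that is supported in $B$.

Assume (a). Each $v^B$ is a vertex of $P_r$ with $k$ positive entries. The edges at $v^B$ are therefore the $k$ faces $\{v\in P_r:\supp v\subseteq B\cup\{\bar\imath\}\}$, $i\in B$. Such an edge contains the vertex $v^{B^i}\neq v^B$, which must be its other endpoint. As the vertices of $P_r$ are connected by edges, there are no vertices other than the $v^B$. If the face $\{v\in P_r:v_\ell=v_{k+\ell}=0\}$ were nonempty, it would contain a vertex, which is impossible.

Assume (b). A vertex of $P_r$ has at most $k$ positive entries, and at least one in each pair, so its support is a pattern. Start from a vertex with support $B$, take $i\in B$, and increase the entry $\bar\imath$ from zero while adjusting the entries in $B$ to keep $Mv=r$. By \eqref{eq:pivot} the entry $i$ decreases, so after a step of positive length we reach another vertex. Its support is a pattern that contains $\bar\imath$ and lies in $B\cup\{\bar\imath\}$, so it is $B^i$. By repetition every pattern is the support of a vertex, which is (a).
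\end{proof}

By \eqref{eq:rows}, Assumption \ref{ass:stable} is statement (a) for $r=Q$. As $Q\ge0$, the set $P_Q$ contains $(0',Q')'$. The lemma thus gives the last claim of the theorem.

If Assumption \ref{ass:stable} fails, there is consequently some $u\ge0$ with $Mu=Q$ and $u_\ell=u_{k+\ell}=0$ for some $\ell$. The model with $\nu=u$ has a valid instrument and one-sided violations. But $q=Q(\beta+1)$, so $\FAS_G=\{\beta+1\}$ does not contain $\beta$.

Now let Assumption \ref{ass:stable} hold, and write $\FAS_G=[b_-,b_+]$. For each pattern, the entries of $M_B^{-1}(q-Qb)$ are
\begin{equation}\label{eq:entries}
(w_i'Q)\left(\frac{w_i'q}{w_i'Q}-b\right),\qquad\text{where } w_i'Q>0\ \text{ and }\ \frac{w_i'q}{w_i'Q}\in[b_-,b_+].
\end{equation}
Suppose that $\nu\ge0$ and that some instrument is valid, and put $r=q-Q\beta=M\nu$. If $\beta<b_-$, then $r$ satisfies (a) by \eqref{eq:entries}, while $\nu\in P_r$ contradicts (b). If $\beta>b_+$, then $-r$ satisfies (a), so there is a nonzero $v\in P_{-r}$. Then $\nu+v=(g',a')'$ is nonnegative and nonzero, and $\Sigma g+a=0$. This gives $g'\Sigma g=-g'a\le0$, so $g=0$ and $a=0$, a contradiction. Hence $\beta\in\FAS_G$. The case $\nu\le0$ follows on replacing $Y$ by $-Y$.

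Each feasible point of the programs defining $\underline b$ is an observationally equivalent model of the kind just considered, so $\underline b\ge b_-$. Conversely, $b_-$ is the estimand of some $Z_{\ell|\cC}$. Let $B$ be the pattern with $B\cap\{1,\dots,k\}=\cC$. By \eqref{eq:entries}, the solution of $Mv=q-Qb_-$ supported in $B$ is nonnegative and has $v_\ell=v_{k+\ell}=0$. So $\underline b=b_-$, and in the same way $\overline b=b_+$. \qed

\subsection{Proof of Proposition \ref{prop:hard}}

By Theorem \ref{thm:form}, two specifications in $\cJ_d$ whose estimands bracket $b$ certify that $b\in\FAS_d$. So the problem is in NP.

For hardness we use the following problem. Given nonnegative integers $s_1,\dots,s_n$ and $\tau$, and an integer $1\le h\le n$, decide whether some $h$ of the $s_j$ sum to $\tau$. This is NP-complete, since the subset sum problem \citep{Karp} reduces to it by padding with zeros. Put
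\[
A=1+\tau+\sum_js_j,\qquad c_j=A+s_j,\qquad N=hA+\tau .
\]
Then $\sum_{j\in\cC}c_j=N$ if and only if $|\cC|=h$ and $\sum_{j\in\cC}s_j=\tau$. Let $k=n+1$ and $\epsilon=1/(8k4^k)$, and set
\[
\Sigma=I_k+\iota\iota',\qquad Q_j=N+c_j\ \ (j\le n),\qquad Q_k=N+\epsilon,\qquad q=e_k .
\]
These moments arise from $\beta=0$, $\gamma=0$ and $\alpha=e_k$, so only $Z_k$ is invalid.

Let $S$ be just-identified and let $w\neq0$ be orthogonal to $M_S$. The $j$-th entry of $w$ is zero for $j\in\cA_S$, and equals $-\iota'w$ for $j\in\cC_S$. If $\kappa(S)=0$, we may take $w=(1+|\cC|)e_\ell-\sum_{j\in\cC}e_j$, where $\cC=\cC_S$ and $\ell$ is the index outside $\cC_S\cup\cA_S$. If $\kappa(S)>0$, the conditions say that $\iota'w=0$ and that $w$ vanishes on $\cC_S\cup\cA_S$. Uniqueness up to scale then allows us to take $w=e_\ell-e_j$ for some $\ell\ne j$.

The estimand is $w'e_k/w'Q$, with $|w'e_k|\le k$. It is nonzero in three cases only.
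\begin{enumerate}
\item If $\kappa(S)=0$ and $\ell=k$, then $w'Q=N-\sum_{j\in\cC}c_j+(1+|\cC|)\epsilon$. If $\sum_{j\in\cC}c_j=N$, the estimand is $1/\epsilon$. Otherwise $|w'Q|\ge1/2$.
\item If $\kappa(S)=0$ and $k\in\cC$, then
\[
w'Q=N+(1+|\cC|)c_\ell-\sum_{j\in\cC\setminus\{k\}}c_j-\epsilon\ \ge\ N+2A-\sum_js_j-\epsilon\ \ge\ 1 .
\]
\item If $w=\pm(e_k-e_j)$, then $|w'Q|=c_j-\epsilon\ge1/2$.
\end{enumerate}
The instrument $Z_1$ alone gives the estimand $0$. So if the answer is yes, $\FAS_d\supseteq[0,1/\epsilon]$ for every $d$. If it is no, $\FAS_d\subseteq[-2k,2k]$ for every $d$. Hence $1/\epsilon\in\FAS_d$ if and only if the answer is yes, and the lengths in the two cases differ by a factor of more than $4^k$. The construction has polynomial size. \qed

\subsection{Estimation}\label{app:est}

Suppose that the data are i.i.d.\ with finite fourth moments, and let $\widehat Q$, $\widehat M$ and $\widehat q$ be the sample moments from $n$ observations. Choose $C_n\to0$ with $\sqrt nC_n\to\infty$. The interval in Theorem \ref{thm:form}(iii) is estimated as follows.
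\begin{enumerate}
\item List the sets $S$ of $k-p$ indices with $\kappa(S)\le d$. There are at most $\binom{2k}{k-p}$.
\item Keep those with $|\det[\widehat Q\;\;\widehat M_S]|>C_n$, and compute their IV estimates $\widehat\beta_S$.
\item Report the smallest and the largest value of $\lambda'\widehat\beta_S$.
\end{enumerate}
Each of the finitely many determinants is estimated with error $O_p(n^{-1/2})$. So the retained collection equals $\cJ_d$ with probability tending to one, and both endpoints are consistent by the continuous mapping theorem. This is the first-stage thresholding of MP and AW, applied to the larger list of specifications.

\end{document}
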